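\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness of the flame speed and its monotonicity with respect to the Lewis number in the thermo-diffusive model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar fronts of the thermo-diffusive model of premixed flames. Their speed is known to be unique when the Lewis number is at least one, whereas below one uniqueness fails for specially built reaction rates. We prove that the speed is unique for every Lewis number if the elasticity $Tf'(T)/f(T)$ of the reaction rate is nonnegative and nonincreasing. This covers the Arrhenius law whenever the absolute ignition temperature is at least twice the temperature of the fresh gas. Some restriction of this kind is necessary: with a lower ignition temperature, the Arrhenius law itself can have three flame speeds. When the elasticity is also at least one, we show that the speed increases strictly with the Lewis number and that, without ignition temperature, the admissible speeds fill a half-line. The proof rests on a maximum principle for a Wronskian, as does an argument of Kenne for competition fronts.
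\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35C07, 35K57, 34B40, 80A25.\par
\noindent\textbf{Key-words:} premixed flame; travelling wave; Lewis number; uniqueness; monotonicity.

\section{Introduction}
We are concerned with the thermo-diffusive model of a premixed flame,
\begin{equation}\label{model}
\left\{
\begin{array}{llll}
T_t&=&T_{xx}+Yf(T), &\text{ in }(0,\infty)\times\mathbb R,\\
Y_t&=&\ell^{-1}Y_{xx}-Yf(T), &\text{ in }(0,\infty)\times\mathbb R.
\end{array}
\right.
\end{equation}
The unknown $T$ is the temperature, normalized to $0$ in the fresh gas and to $1$ in the burnt gas, and $Y$ is the normalized mass fraction of the reactant. The Lewis number $\ell>0$ is the ratio of the thermal to the molecular diffusivity. Light fuels such as hydrogen have $\ell<1$. We always assume that, for some ignition temperature $\theta\in[0,1)$,
\begin{equation}\label{F}
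f=0\ \text{ on }[0,\theta],\qquad f\text{ is positive, nondecreasing and }C^\infty\text{ on }(\theta,1].
\end{equation}
A jump at $\theta$ is allowed. The basic example is the Arrhenius law
\begin{equation}\label{arr}
f(T)=D\exp\Big(-\frac{E}{T+\tau}\Big)\quad\text{for }T>\theta,\qquad D,E>0,\quad\tau\ge0,
\end{equation}
in which $T+\tau$ is proportional to the absolute temperature.

By a front with speed $c>0$ we mean a $C^1$ solution of \eqref{model} that depends only on $\xi=x+ct$ and satisfies
\begin{equation}\label{tw}
T''-cT'+Yf(T)=0,\qquad \ell^{-1}Y''-cY'-Yf(T)=0
\end{equation}
wherever $T\neq\theta$, together with
\begin{equation}\label{bc}
(T,Y)(-\infty)=(0,1),\qquad (T,Y)(+\infty)=(1,0),\qquad Y'<0<T'\ \text{ in }\mathbb R.
\end{equation}
The number $c$ is the laminar flame speed, and a basic question of the theory is whether the mixture determines it.

For $\theta>0$, fronts exist for every $\ell>0$, and the speed is unique when $\ell\ge1$. These results are due to Kanel' \cite{kanel} and to Berestycki, Nicolaenko and Scheurer \cite{bns}. For $\theta=0$ and $\ell\geq1$, Marion \cite{marion} showed that the admissible speeds form a half-line. Both uniqueness and the half-line property come from a comparison principle in phase space, which is lost when $\ell<1$, and these works leave that case open. Bonnet \cite{bonnet} then constructed reaction rates with several flame speeds for $\ell<1$. We refer to \cite{zblm} for the physical background and the earlier Soviet literature.

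In the other direction, the power laws $f(T)=T^n$ with $\theta=0$ have been studied at length as models of autocatalysis \cite{ah,bn,cq}. For them, Chen, Liu and Qi \cite{clq} proved that the speeds form a half-line for every $\ell>0$. This is the closest earlier result that we know. To our knowledge, it has remained undecided whether the Arrhenius flame speed is unique for all $\ell<1$, and whether it depends monotonically on $\ell$ in that range.

Our answer is expressed through the elasticity of the reaction rate,
\begin{equation*}
k(T):=\frac{Tf'(T)}{f(T)}\ge0,\qquad \theta<T\le1.
\end{equation*}

\begin{theorem}\label{main}
Let $\theta>0$ and suppose that
\begin{equation}\label{K}
k\ \text{ is nonincreasing on }(\theta,1].
\end{equation}
Then, for every $\ell>0$, there is exactly one speed $c(\ell)$ for which a front exists, and this front is unique up to translation. The function $c$ is of class $C^\infty$ on $(0,\infty)$ and
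\begin{equation}\label{upper}
\frac{\ell\,c'(\ell)}{c(\ell)}<\frac12.
\end{equation}
If in addition $k(1)\ge1$, then $c'(\ell)>0$ for every $\ell>0$.
\end{theorem}

For the Arrhenius law, the hypotheses take a simple form.

\begin{corollary}\label{cor}
Let $\theta>0$. Let $f$ be given by \eqref{arr}, or by \eqref{arr} minus its limit at $\theta$. If $\theta\ge\tau$, then the flame speed is unique for all $D,E,\ell>0$. If moreover $E\ge(1+\tau)^2$, then it is a strictly increasing function of $\ell$.
\end{corollary}

The condition $\theta\ge\tau$ says that the absolute ignition temperature is at least twice that of the fresh gas. The condition $E\ge(1+\tau)^2$ says that the Zeldovich number is at least one.

The method is loosely inspired by the recent work of Kenne \cite{kenne} on bistable Lotka--Volterra fronts. There, following Kan-on \cite{kanon}, the derivative of the speed is written as a pairing with a solution of the adjoint linearized system. This pairing has no evident sign. The key step in \cite{kenne} is that a Wronskian of the direct and adjoint solutions obeys a maximum principle, because the ratio of the two coupling coefficients is monotone along the front. For \eqref{model}, written in the variables $\log T$ and $\log Y$, the corresponding ratio is $k$. The new obstacle is that our linearized system is not cooperative for $\ell<1$, so no positive adjoint solution is at hand. We replace it by an explicit pair, generated by dilations of the temperature, which solves the adjoint system up to a defect controlled by \eqref{K}. The use of dilations, of a monotone elasticity and of a Pohozaev function is borrowed from the uniqueness theory of radial ground states \cite{kwong,kz,yanagida}.

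The restriction on $\theta$ in Corollary \ref{cor} cannot simply be dropped.

\begin{theorem}\label{three}
Let $\tau>0$ and $D>0$. For every sufficiently large $E$ there exist $\theta\in(0,\tau)$ and $\ell_0>0$ such that, for all $\ell\in(0,\ell_0)$, the Arrhenius law \eqref{arr} admits fronts with at least three different speeds.
\end{theorem}

Our last result extends the half-line property of \cite{clq} from powers to a class of rates that contains $e^{-E/T}$ for $E\ge1$.

\begin{theorem}\label{half}
Let $\theta=0$, and suppose that \eqref{K} holds and that $k(1)\ge1$. For every $\ell>0$ there is $c_*(\ell)\in(0,2\sqrt{f(1)}\,]$ such that a front with speed $c$ exists if and only if $c\ge c_*(\ell)$. This front is unique up to translation. Moreover, $c_*(\ell)$ is nondecreasing and $c_*(\ell)/\sqrt\ell$ is nonincreasing in $\ell$.
\end{theorem}

Section \ref{sec2} reduces the problem to a shooting problem, derives its linearization and shows that the temperature profile is log-concave. Section \ref{sec3} contains the Wronskian argument and the proofs of the four statements above.

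\subsubsection*{Notations}
A prime denotes the derivative of a function of one variable. A dot denotes the derivative with respect to the variable $z$ introduced in \eqref{var}, and the subscript $s$ the derivative with respect to $s=1-T$. Along an orbit, $f$ and $k$ stand for $f(T)$ and $k(T)$. The letter $C$ denotes positive constants that may change from line to line.

\section{Properties of the front, linearization and log-concavity}\label{sec2}

Given a front, we set
\begin{equation}\label{var}
z=-c\xi,\qquad s=1-T,\qquad p=\dot s,\qquad m=s+p,\qquad y=\frac{Y}{c^2},\qquad \lambda=\frac{\ell}{c^2}.
\end{equation}
The functions $T'$ and $Y'$ are integrable and, by \eqref{tw}, Lipschitz. Hence they vanish at $\pm\infty$. Adding the equations in \eqref{tw} and integrating gives $T'+\ell^{-1}Y'=c(T+Y-1)$, and therefore
\begin{equation}\label{ode}
\dot s=m-s,\qquad \dot m=\omega:=yf(1-s),\qquad \dot y=\lambda m-\ell y.
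\end{equation}
Conversely, \eqref{ode} implies \eqref{tw}. The burnt state now lies at $z=-\infty$, and $T$ decreases as $z$ increases.

We study \eqref{ode} for $\lambda>0$ and $\ell\ge0$, after extending $f$ smoothly beyond $T=1$. The origin is a hyperbolic equilibrium with eigenvalues $\rho$, $-1$ and $-\rho-\ell$, where
\begin{equation*}
\rho>0,\qquad \rho^2+\ell\rho=\lambda f(1).
\end{equation*}
Its unstable manifold is a curve tangent to $(s,m,y)=\big(1,\,1+\rho,\,\rho(1+\rho)/f(1)\big)$. Let $\Gamma=\Gamma(\lambda,\ell)$ be the branch on which $m>0$, continued as long as $T=1-s>\theta$. Along $\Gamma$ we use the ratios
\begin{equation}\label{ratios}
u=\frac pT,\qquad A=\frac\omega p,\qquad \gamma=\frac\omega m,\qquad \beta=\frac{\dot y}{y},\qquad q=\frac{\lambda m}{y}=\beta+\ell,\qquad \eta=\frac{\lambda s-\ell y}{\lambda m}.
\end{equation}

The following elementary fact will be used several times. If $v$ is bounded near $-\infty$ and $a$ has a positive limit at $-\infty$, then
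\begin{equation}\label{mp}
\dot v+av\ge0\ \text{ on }(-\infty,z_1)\quad\Longrightarrow\quad v\ge0\ \text{ on }(-\infty,z_1),
\end{equation}
and likewise with strict inequalities. Indeed, $v\exp(\int a)$ is nondecreasing and tends to $0$ at $-\infty$.

\begin{lemma}\label{orbit}
The following properties hold along $\Gamma$.
\begin{itemize}
\item[$(i)$] The functions $s,m,y,p,\dot y$ are positive, and $s$ increases from $0$ to $1-\theta$. The quotients $p/s$ and $y/s$ are positive smooth functions of $(s,\lambda,\ell)$ for $0\le s<1-\theta$, and
\begin{equation}\label{sode}
p\,p_s=yf(1-s)-p,\qquad p\,y_s=\lambda(s+p)-\ell y.
\end{equation}
\item[$(ii)$] The ratios \eqref{ratios} are smooth in $s$ up to $s=0$. As $z\to-\infty$, we have $u\to0$, $A\to1+\rho$, $\beta\to\rho$, $\gamma\to\rho$ and $q\to\rho+\ell$.
\item[$(iii)$] $\dot q=\dot\beta=q(\gamma-\beta)=\lambda f-q\beta\le0$. In particular, $\beta\ge\gamma$.
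\item[$(iv)$] The function $\eta$ has the sign of $1-\ell$, and $y\ge\lambda s/\max\{1,\ell\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The five functions in $(i)$ are positive near $z=-\infty$. They remain positive because
\begin{equation}\label{pdot}
\dot p+p=\omega,\qquad \ddot y+\ell\dot y=\lambda\omega.
\end{equation}
The right-hand side of \eqref{ode} grows at most linearly, so there is no blow-up. If $s$ had a limit smaller than $1-\theta$, then $\omega$, and hence $p=\dot s$, would stay above a positive constant as $z\to+\infty$. This is absurd. By the unstable manifold theorem with parameters, $\Gamma$ is a smooth graph over $s$ near $s=0$, and \eqref{sode} propagates this smoothness. This proves $(i)$, and $(ii)$ follows from the tangent direction at the origin.

The equalities in $(iii)$ follow from $q=\lambda m/y$ and $q\gamma=\lambda f$. One more differentiation gives $\ddot\beta+(q+\beta)\dot\beta=-\lambda f'p\le0$, so $\dot\beta\le0$ by \eqref{mp}.

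Finally, $H=\lambda s-\ell y$ satisfies $\dot H+\ell H=(1-\ell)\lambda p$. Thus $H$ has the sign of $1-\ell$, by \eqref{mp} if $\ell>0$ and trivially if $\ell=0$. For $\ell\ge1$ this gives $y\ge\lambda s/\ell$. For $\ell\le1$ it gives $\dot y=\lambda p+H\ge\lambda\dot s$, whence $y\ge\lambda s$.
\end{proof}

Since $m$ increases along $\Gamma$, we can define
\begin{equation*}
M(\lambda,\ell):=\lim_{s\uparrow1-\theta}m\in(0,+\infty].
\end{equation*}

\begin{lemma}\label{fronts}
Let $\ell,c>0$ and $\lambda=\ell/c^2$. A front with speed $c$ exists if and only if $M(\lambda,\ell)=1$, and it is then unique up to translation. If $\theta=0$, this happens if and only if $m<1$ along $\Gamma$.
\end{lemma}

\begin{proof}
A front gives a solution of \eqref{ode} with $m>0$ that tends to the origin as $z\to-\infty$. It therefore coincides with $\Gamma$ while $T>\theta$. The function $m$ is constant where $T\le\theta$ and tends to $1$ as $z\to+\infty$. Hence $M=1$, and the front is determined up to translation.

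Conversely, let $M=1$. If $\theta>0$, then $p\to\theta$, so the value $T=\theta$ is reached at a finite $z$. We continue the solution by $m\equiv1$, $\dot T=-T$ and $\dot y=\lambda-\ell y$. Then $T$ decreases to $0$ and $Y=\ell y/\lambda$ increases to $1$, so we obtain a front. If $\theta=0$, then $m<1$ means $-\dot T=p<T$. Thus $\Gamma$ is defined for all $z$, with $T\to0$, $m\to1$ and consequently $Y\to1$. The last assertion holds because $m>s$ and $s\uparrow1$ when $\theta=0$.
\end{proof}

\begin{lemma}\label{shoot}
Let $\theta>0$ and $\ell>0$. The sets
\begin{equation*}
\Lambda_-=\{\lambda>0:\ M(\lambda,\ell)<1\},\qquad \Lambda_+=\{\lambda>0:\ M(\lambda,\ell)>1\}
\end{equation*}
are open. The first contains all small $\lambda$ and the second all large $\lambda$. Moreover, $M$ is smooth near every point $(\lambda,\ell)$ at which $M=1$.
\end{lemma}

\begin{proof}
The set $\Lambda_+$ is open because $m$ is increasing in $s$ and continuous in $\lambda$. If $m\le1$ on $[0,s_1]$, then $p\le1$ there. Integrating the first equation in \eqref{sode} and using Lemma \ref{orbit}$(iv)$, we get
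\begin{equation}\label{large}
\frac{\lambda}{\max\{1,\ell\}}\int_0^{s_1}sf(1-s)\,ds\le\frac{p(s_1)^2}{2}+\int_0^{s_1}p\,ds\le\frac32.
\end{equation}
This inequality also holds for $\ell=0$ or $\theta=0$. It shows that all large $\lambda$ belong to $\Lambda_+$.

As long as $m\le1$, the inequality $\dot y>0$ gives $y<\lambda/\ell$, and so $(p^2)_s\le2\lambda f(1)/\ell$. Suppose that, for some $s_1\in[0,1-\theta)$,
\begin{equation}\label{small}
p(s_1)^2+\frac{2\lambda f(1)}{\ell}\,(1-\theta-s_1)<\theta^2.
\end{equation}
Then $p$ stays below a constant smaller than $\theta$ for $s\ge s_1$, and $\lambda\in\Lambda_-$. Conversely, if $\lambda\in\Lambda_-$, then $p$ has a limit smaller than $\theta$, and \eqref{small} holds for $s_1$ close to $1-\theta$. Hence $\Lambda_-$ is open. The choice $s_1=0$ shows that it contains all small $\lambda$.

If $M=1$, then $p\to\theta>0$ as $s\uparrow1-\theta$. Replace $f(\theta)$ by the right limit $f(\theta+)$. Near the end of the orbit, \eqref{sode} is then a regular system, continuous in $s$ and smooth in $(p,y,\lambda,\ell)$. Its solution depends smoothly on the parameters up to $s=1-\theta$.
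\end{proof}

We now linearize. Consider the three derivatives, taken at fixed $s$,
\begin{equation*}
\delta_1=\lambda\partial_\lambda,\qquad \delta_2=-\ell\partial_\ell,\qquad \delta_3=\delta_1-\delta_2,
\end{equation*}
and put
\begin{equation*}
X_j=\frac{\delta_jp}{p},\qquad W_j=\frac{\delta_jy}{y},\qquad \sigma_1=1,\qquad \sigma_2=\frac\ell q,\qquad \sigma_3=\frac\beta q.
\end{equation*}

\begin{lemma}\label{linear}
Let $\ell>0$ and $j\in\{1,2,3\}$. Then $(X,W,\sigma)=(X_j,W_j,\sigma_j)$ satisfies
\begin{equation}\label{lin}
\left\{
\begin{array}{lll}
\dot X&=&AW-(2A-1)X,\\
\dot W&=&q\,(\sigma-W-\eta X).
\end{array}
\right.
\end{equation}
As $z\to-\infty$, the functions $X$ and $W$ have finite limits with $0<X_-<W_-$.
\end{lemma}

\begin{proof}
The first equation in \eqref{sode} reads $p_s=A-1$. Applying $\delta_j$ gives $(pX)_s=A(W-X)$, and $(pX)_s=(A-1)X+\dot X$. Applying $\delta_j$ to the second equation in \eqref{sode} and dividing by $y$ gives
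\begin{equation*}
\beta X+\beta W+\dot W=q\sigma+\frac{\lambda p}{y}X-\ell W.
\end{equation*}
Since $\beta-\lambda p/y=q\eta$, we obtain \eqref{lin}.

By Lemma \ref{orbit}$(i)$, $X$ and $W$ are smooth in $s$ up to $s=0$. So they have finite limits, and $\dot X,\dot W\to0$. Passing to the limit in \eqref{lin} yields
\begin{equation*}
(1+\rho)W_-=(1+2\rho)X_-,\qquad W_-+\eta_-X_-=\sigma_->0.
\end{equation*}
Here $\eta=s/m-\ell/q$, so $\eta_->-1$. It follows that $0<X_-<W_-$.
\end{proof}

The off-diagonal coefficients of \eqref{lin} are $A$ and $-q\eta$. They have opposite signs exactly when $\ell<1$, which is the source of the difficulty.

When $\theta>0$ and $M=1$, we write $z_e$ for the ignition point, at which $T=p=\theta$. The next result says that $\log T$ is strictly concave in the reaction zone.

\begin{proposition}\label{logconcave}
Let $\theta>0$, assume \eqref{K}, and suppose that $M(\lambda,\ell)=1$. Then $\dot u>0$ on $(-\infty,z_e)$.
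\end{proposition}

\begin{proof}
Let $F(T)=\int_\theta^Tf$ and consider the Pohozaev function
\begin{equation*}
P=e^z\big(p^2-pT+2yF(T)\big).
\end{equation*}
It vanishes at $-\infty$ and at $z_e$. From $\dot p=\omega-p$, $\dot T=-p$ and $\dot y=\beta y$ we obtain
\begin{equation}\label{Pdot}
\dot P=e^z\omega T\Big(2(1+\beta)\frac{F(T)}{Tf(T)}-1\Big).
\end{equation}
For $r<1$, the logarithmic derivative of $T\mapsto f(rT)/f(T)$ is $(k(rT)-k(T))/T\ge0$. Therefore
\begin{equation*}
\frac{F(T)}{Tf(T)}=\int_{\theta/T}^1\frac{f(rT)}{f(T)}\,dr
\end{equation*}
is strictly increasing in $T$. As $\beta$ is positive and nonincreasing in $z$, the last factor in \eqref{Pdot} is strictly decreasing in $z$. Since $P$ vanishes at both ends, it first increases and then decreases. Thus $P>0$ on $(-\infty,z_e)$, that is,
\begin{equation}\label{poho}
u(1-u)<\frac{2yF(T)}{T^2}.
\end{equation}

Now put $g=\omega/T$. We have
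\begin{equation}\label{udot}
\dot u=g-u(1-u)=u(u+A-1),\qquad \dot g=g\big(\beta-(k-1)u\big).
\end{equation}
By Lemma \ref{orbit}$(ii)$, $\dot u>0$ near $-\infty$. Suppose that $\dot u$ has a first zero $z_1<z_e$, and let $T_1=T(z_1)$. At $z_1$ we have $\dot g=\ddot u\le0$, which forces $k(T_1)>1$. By \eqref{K}, $k>1$ on $(\theta,T_1]$. So $f(T)/T$ is increasing there, and $2F(T_1)\le T_1f(T_1)$. Then \eqref{poho} gives $u(1-u)<g$ at $z_1$, which contradicts $\dot u(z_1)=0$.
\end{proof}

\section{Uniqueness and monotonicity of the speed with respect to the Lewis number}\label{sec3}

Let $\theta>0$ and $\ell>0$, assume \eqref{K}, and suppose that $M(\lambda,\ell)=1$. Near this point, $M$ equals $1-\theta$ plus the value of $p$ at $s=1-\theta$. Hence
\begin{equation}\label{dM}
\delta_jM=\theta\,X_j(z_e),
\end{equation}
and our task is to find the sign of $X_j(z_e)$.

View $p$ and $\omega$ as functions of $T$. The dilations $rp(T/r)$ and $r\omega(T/r)$ have, at $r=1$, the logarithmic derivatives
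\begin{equation}\label{dil}
X_0:=1+\frac{A-1}{u},\qquad W_0:=1-k+\frac\beta u.
\end{equation}
By \eqref{udot} and Proposition \ref{logconcave}, $X_0=\dot u/u^2>0$ on $(-\infty,z_e)$. Moreover, $pX_0=AT-(1-m)$, which can be written as
\begin{equation}\label{alg}
\frac\gamma u=\frac1m-1+\frac{pX_0}{m}.
\end{equation}

\begin{lemma}\label{wronskian}
The pair $(X_0,W_0)$ solves \eqref{lin} with $\sigma$ replaced by $-h$, where
\begin{equation}\label{hdef}
h:=k-\frac1m+\frac{\dot k}{q}\ \ge\ k-\frac1m.
\end{equation}
Consequently, for a solution $(X,W)$ of \eqref{lin}, the Wronskian $G:=X_0W-W_0X$ satisfies
\begin{equation}\label{Geq}
\dot G+(2A-1+q)G=q\,(\sigma X_0+hX),\qquad \frac{d}{dz}\Big(\frac{X}{X_0}\Big)=\frac{AG}{X_0^2}.
\end{equation}
\end{lemma}

\begin{proof}
The inequality in \eqref{hdef} holds because $\dot k=-k'(T)p\ge0$. Since $\dot f=-kuf$, we have
\begin{equation*}
\dot A=A(\beta-ku-A+1)=uA(W_0-X_0).
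\end{equation*}
Using $\dot u=u^2X_0$, we get $\dot X_0=A(W_0-X_0)-(A-1)X_0$. This is the first equation in \eqref{lin}.

Next, Lemma \ref{orbit}$(iii)$ and \eqref{alg} give
\begin{equation*}
\dot W_0=-\dot k+\frac{q(\gamma-\beta)}{u}-\beta X_0
=-\dot k+q\Big(\frac1m-1-\frac\beta u\Big)-\Big(\beta-\frac{qp}{m}\Big)X_0.
\end{equation*}
Here $1+\beta/u=W_0+k$ and $\beta-qp/m=q\eta$. Thus $\dot W_0=q(-h-W_0-\eta X_0)$. Both identities in \eqref{Geq} now follow by differentiation.
\end{proof}

Up to an integrating factor, $(-W_0,X_0)$ solves the adjoint of \eqref{lin} with the single defect $h$. The function $h$ is negative near the burnt state, so the right-hand side of the equation for $G$ has no evident sign. We show that it is positive wherever this is needed.

\begin{theorem}\label{positive}
Under the assumptions of this section, $X_1(z_e)>0$ and $X_2(z_e)>0$. If $k(1)\ge1$, then also $X_3(z_e)>0$.
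\end{theorem}

\begin{proof}
Fix $j$ and drop the index. By Lemma \ref{linear}, $X$ and $W$ are positive near $-\infty$. If $\ell\ge1$, then $\eta\le0$, so \eqref{lin} is cooperative with a positive source. In that case $X$ and $W$ stay positive up to and including $z_e$. From now on let $\ell<1$, so that $\eta>0$. Set
\begin{equation*}
B=1\quad\text{if }j=1,2,\qquad B=\beta/\gamma\ge1\quad\text{if }j=3.
\end{equation*}

\emph{Step 1. If $X\ge0$ on $(-\infty,z_1]$, then $W\le B\sigma$ there.}
We claim that $\Sigma=B\sigma$ satisfies
\begin{equation}\label{Sigma}
\dot\Sigma\ge q(\sigma-\Sigma).
\end{equation}
For $j=1,2$ this says that $\dot\sigma\ge0$, which holds because $q$ is nonincreasing. For $j=3$, write $\Sigma=R\beta$ with $R=\sigma/\gamma=\beta/(\lambda f)$. By Lemma \ref{orbit}$(iii)$,
\begin{equation*}
\dot\Sigma=\dot R\beta+q(\sigma-\Sigma),\qquad \dot R=1-(q-ku)R.
\end{equation*}
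Differentiating the second identity gives
\begin{equation*}
\ddot R+(q-ku)\dot R=(\dot ku+k\dot u-\dot q)R.
\end{equation*}
The right-hand side is nonnegative by \eqref{K} and Proposition \ref{logconcave}, and $q-ku\to\rho+\ell$ at $-\infty$. Hence $\dot R\ge0$ by \eqref{mp}, and \eqref{Sigma} follows.

By \eqref{lin} and \eqref{Sigma}, the function $v=\Sigma-W$ satisfies $\dot v+qv\ge q\eta X\ge0$ on $(-\infty,z_1]$. So $v\ge0$ by \eqref{mp}.

\emph{Step 2. We have $W_0+Bh>0$ on $(-\infty,z_e)$.}
From \eqref{dil}, \eqref{alg} and \eqref{hdef},
\begin{equation*}
W_0+Bh\ \ge\ W_0+B\Big(k-\frac1m\Big)=(B-1)(k-1)+\frac{\beta-B\gamma}{u}+\frac{BpX_0}{m}.
\end{equation*}
The last term is positive. For $j=1,2$, the first term vanishes and the second is nonnegative. For $j=3$, the second term vanishes and the first is nonnegative, since $k\ge k(1)\ge1$.

\emph{Step 3. We have $G>0$ on $(-\infty,z_e)$.}
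As $z\to-\infty$, both $uX_0$ and $uW_0$ tend to $\rho$. Hence $uG\to\rho(W_--X_-)>0$. Suppose that $G$ has a first zero $z_1<z_e$, so that $\dot G(z_1)\le0$. By \eqref{Geq}, $X/X_0$ increases on $(-\infty,z_1]$, and so $X>0$ there. Step 1 then gives $\sigma\ge W/B$ at $z_1$. At that point we also have $X_0W=W_0X$. Therefore, by \eqref{Geq} and Step 2,
\begin{equation*}
\dot G=q(\sigma X_0+hX)\ge q\Big(\frac{WX_0}{B}+hX\Big)=\frac{qX}{B}\,(W_0+Bh)>0\qquad\text{at }z_1.
\end{equation*}
This is a contradiction.

\emph{Step 4. The ignition point.}
By Step 3, $X/X_0$ is positive and increasing on $(-\infty,z_e)$. In particular $X(z_e)\ge0$. Near $z_e$, the functions $p$ and $y$ lie between positive constants, and $f$ is nonincreasing in $z$. Hence
\begin{equation*}
\int_z^{z_e}A\le C(z_e-z)A(z),\qquad 1-m(z)=\int_z^{z_e}pA\le C(z_e-z)A(z).
\end{equation*}
Since $pX_0=AT-(1-m)$ and $T\ge p$, we get $X_0\ge A/2$ near $z_e$. Suppose that $X(z_e)=0$. The functions $A$ and $W$ are bounded near $z_e$, so the first equation in \eqref{lin} gives
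\begin{equation*}
|X(z)|\le C\int_z^{z_e}A\le C(z_e-z)X_0(z).
\end{equation*}
Then $X/X_0\to0$ as $z\uparrow z_e$, which is impossible. Thus $X(z_e)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\ell>0$. By Lemma \ref{shoot}, the set $Z=\{\lambda>0:M(\lambda,\ell)=1\}$ is compact and nonempty. By \eqref{dM} and Theorem \ref{positive}, $\partial_\lambda M>0$ at every point of $Z$. So $Z$ is finite, and each of its points has $\Lambda_-$ immediately to its left and $\Lambda_+$ immediately to its right. The interval between two consecutive points of $Z$ would be covered by the disjoint open sets $\Lambda_\pm$ and would meet both, which is impossible. Hence $Z$ is a single point $\lambda(\ell)$, and
\begin{equation}\label{Lplus}
\Lambda_+=(\lambda(\ell),\infty).
\end{equation}
Lemma \ref{fronts} gives existence and uniqueness of the front, with $c(\ell)^2=\ell/\lambda(\ell)$.

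By the implicit function theorem, $\lambda(\ell)$ is smooth and $\ell\lambda'/\lambda=X_2(z_e)/X_1(z_e)$. Since $X_3=X_1-X_2$, we conclude that
\begin{equation*}
\frac{\ell\,c'(\ell)}{c(\ell)}=\frac12-\frac{X_2(z_e)}{2X_1(z_e)}=\frac{X_3(z_e)}{2X_1(z_e)}.
\end{equation*}
The remaining assertions follow from Theorem \ref{positive}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For \eqref{arr} we have $k(T)=ET/(T+\tau)^2$. This function is nonincreasing for $T\ge\tau$, and $k(1)=E/(1+\tau)^2$. Subtracting $f(\theta+)$ from $f$ multiplies $k$ by $f/(f-f(\theta+))$, which is nonincreasing and larger than $1$. Theorem \ref{main} therefore applies in both cases.
\end{proof}

\begin{remark}
The constant $1/2$ in \eqref{upper} is optimal. If $f=1$ on $(\theta,1]$, then $\Gamma$ is a straight line, $\rho=\theta/(1-\theta)$ and $c^2=\ell/(\rho^2+\ell\rho)$. So $\ell c'/c\to1/2$ as $\ell\downarrow0$. We do not know whether the condition $k(1)\ge1$ is needed for $c'>0$. We also leave open the exact range of $\theta<\tau$ in which the Arrhenius speed is unique for all $\ell$; the value of $\theta$ used below is exponentially small in $E$. The stability of the fronts is not addressed here.
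\end{remark}

\begin{proof}[Proof of Theorem \ref{three}]
Multiplying $f$ by a constant multiplies all speeds by its square root. So we may choose $D$ and work with
\begin{equation*}
f_0(T)=\exp\Big(\frac{E}{1+\tau}-\frac{E}{T+\tau}\Big),\qquad \varepsilon=f_0(0),\qquad \nu=\frac{\tau^2}{E},\qquad\theta=\varepsilon^{2/3}.
\end{equation*}
As $E\to\infty$, $\nu$ tends to $0$ and $\varepsilon$ tends to $0$ faster than every power of $\nu$. All inequalities below are meant for large $E$. In particular, $\theta<\nu<\tau$. Since $f_0(1)=1$ and $(\log f_0)'\le1/\nu$,
\begin{equation}\label{f0}
f_0\le3\varepsilon\ \text{ on }[0,\nu],\qquad f_0\ge\tfrac13\ \text{ on }[1-\nu,1].
\end{equation}

Let $\Gamma$ be the orbit for the rate $f_0$ without cut-off, continued while $T>0$. As long as $m<1$ we have $p<T$, so $T$ cannot vanish at a finite $z$, and $\dot m\ge\varepsilon y$. Hence $m$ crosses $1$ transversally at a unique point, which we again call $z_e$. Put
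\begin{equation*}
\Theta(\lambda,\ell)=T(z_e)=p(z_e)>0,\qquad y_e(\lambda,\ell)=y(z_e).
\end{equation*}
These functions are continuous for $\lambda>0$ and $\ell\ge0$. For $\ell>0$, Lemma \ref{fronts} shows that the rate $f_0$ cut off at $\theta$ has a front with speed $\sqrt{\ell/\lambda}$ if and only if $\Theta(\lambda,\ell)=\theta$. It is therefore enough to find $\lambda_1<\lambda_2<\lambda_3<\lambda_4$ at which $\Theta(\cdot,0)-\theta$ has the signs $-,+,-,+$. These signs persist for small $\ell>0$ and give three different speeds.

Let $\ell=0$ and $z\le z_e$. Then $0<\dot y=\lambda m\le\lambda$, and $f_0(T)$ decreases with $z$. By \eqref{pdot},
\begin{equation}\label{plow}
p(z)=\int_{-\infty}^ze^{\zeta-z}\omega(\zeta)\,d\zeta\ \ge\ f_0(T(z))\,\big(y(z)-\lambda\big).
\end{equation}
Moreover, $y\dot y=\lambda m\dot m/f_0(T)$, so that
\begin{equation}\label{yup}
y^2=2\lambda\int_{-\infty}^z\frac{m\dot m}{f_0(T)}\,d\zeta\le\frac{\lambda}{f_0(T(z))}.
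\end{equation}
It follows that $\omega\le\sqrt\lambda$, and hence $p\le\sqrt\lambda$.

For $\lambda_1=\theta^2/4$, this gives $\Theta\le\theta/2$.

For $\lambda_2=\nu^2/4$, we have $p\le\nu/2$. Thus $T=p+1-m\le\nu$ while $m$ runs through $[1-\nu/2,1]$. By \eqref{f0} and the equality in \eqref{yup}, $y_e^2\ge\nu^3/(24\varepsilon)$. Then \eqref{plow} gives
\begin{equation*}
\Theta\ge\varepsilon(y_e-\lambda_2)\ge(\nu^3\varepsilon/24)^{1/2}-\varepsilon>\theta.
\end{equation*}

For $\lambda_4=10/\nu^2$, inequality \eqref{large} fails at $s_1=\nu$, by \eqref{f0}. Hence $\Theta>1-\nu>\theta$, and \eqref{yup} gives $y_e^2\le30/\nu^2$.

Set $K=\varepsilon^{-1/4}$. We have shown that $y_e(\lambda_4,0)<K<y_e(\lambda_2,0)$. Choose $\lambda_3\in(\lambda_2,\lambda_4)$ with $y_e(\lambda_3,0)=K$, and let $L=K/(4\lambda_3)$. Then $\lambda_3\le K/4$ and $\nu L\ge K\nu^3/40\ge\varepsilon^{-1/5}$. On $[z_e-L,z_e]$ we have $y\ge3K/4$, so $p\ge Kf_0(T)/2$ by \eqref{plow}. Since the integral of $p=\dot s$ is at most $1$ and $f_0(T)$ decreases, we find
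\begin{equation*}
f_0(T)\le\frac{4}{KL}\quad\text{and}\quad\omega\le\frac4L\qquad\text{on }[z_e-L/2,z_e].
\end{equation*}
As $p\le1$, \eqref{pdot} gives $p\le e^{-L/4}+4/L\le8/L$ on $[z_e-L/4,z_e]$. In particular $T(z_e)\le8/L$, and so
\begin{equation*}
T\le\frac8L+\frac\nu2\le\nu\qquad\text{on }[z_e-\nu L/16,z_e].
\end{equation*}
On this last interval, $\omega\le3\varepsilon K$ by \eqref{f0}. Using \eqref{pdot} once more, we obtain
\begin{equation*}
\Theta(\lambda_3,0)=p(z_e)\le e^{-\nu L/16}+3\varepsilon^{3/4}<\theta.
\end{equation*}
The four signs are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
For $\vartheta\in(0,1)$, let $f_\vartheta$ be the rate $f$ cut off at $\vartheta$. It satisfies all the hypotheses of Theorem \ref{main}; let $c_\vartheta(\ell)$ be its speed. Its orbit is the part of $\Gamma$ on which $T>\vartheta$.

By Lemma \ref{fronts}, $f$ has no front with speed $c$ if and only if $m>1$ somewhere on $\Gamma(\ell/c^2,\ell)$. This means that $\ell/c^2$ belongs to the set $\Lambda_+$ of some $f_\vartheta$. By \eqref{Lplus}, this is equivalent to $c<c_\vartheta(\ell)$ for some $\vartheta$. Hence fronts exist exactly for
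\begin{equation*}
c\ge c_*(\ell):=\sup_{0<\vartheta<1}c_\vartheta(\ell)>0,
\end{equation*}
and they are unique up to translation by Lemma \ref{fronts}.

Let $c\ge2\sqrt{f(1)}$. Since $k\ge1$, we have $f(T)\le f(1)T$. As long as $m\le1$, we also have $y<1/c^2$, and so $g=\omega/T<1/4$. The first identity in \eqref{udot} shows that $u$ cannot reach $1/2$. Thus $p<T$, that is $m<1$, along the whole of $\Gamma$. This proves that $c_*(\ell)\le2\sqrt{f(1)}$.

Finally, by Theorem \ref{main}, each $c_\vartheta(\ell)$ is increasing and each $c_\vartheta(\ell)/\sqrt\ell$ is decreasing in $\ell$. The corresponding weak monotonicities pass to the supremum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} S.~Ai and W.~Huang.
Travelling wavefronts in combustion and chemical reaction models.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 137:671--700, 2007.

\bibitem{bns} H.~Berestycki, B.~Nicolaenko, and B.~Scheurer.
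Traveling wave solutions to combustion models and their singular limits.
\emph{SIAM J. Math. Anal.}, 16:1207--1242, 1985.

\bibitem{bn} J.~Billingham and D.~J. Needham.
The development of travelling waves in quadratic and cubic autocatalysis with unequal diffusion rates. I. Permanent form travelling waves.
\emph{Philos. Trans. Roy. Soc. London Ser. A}, 334:1--24, 1991.

\bibitem{bonnet} A.~Bonnet.
Non-uniqueness for flame propagation when the Lewis number is less than 1.
\emph{European J. Appl. Math.}, 6:287--306, 1995.

\bibitem{clq} X.~Chen, G.~Liu, and Y.~Qi.
The existence of minimum speed of traveling wave solutions to a non-KPP isothermal diffusion system.
\emph{J. Differential Equations}, 263:1695--1707, 2017.

\bibitem{cq} X.~Chen and Y.~Qi.
Sharp estimates on minimum travelling wave speed of reaction diffusion systems modelling autocatalysis.
\emph{SIAM J. Math. Anal.}, 39:437--448, 2007.

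\bibitem{kanon} Y.~Kan-on.
Parameter dependence of propagation speed of travelling waves for competition-diffusion equations.
\emph{SIAM J. Math. Anal.}, 26:340--363, 1995.

\bibitem{kanel} Ya.~I. Kanel'.
On the stationary solution of a system of equations in combustion theory (in Russian).
\emph{Dokl. Akad. Nauk SSSR}, 149:367--369, 1963.

\bibitem{kenne} C.~Kenne.
Monotonicity of the propagation speed with respect to the diffusion in a Lotka-Volterra competition-diffusion system.
arXiv:2608.27431, 2026.

\bibitem{kwong} M.~K. Kwong.
Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$.
\emph{Arch. Rational Mech. Anal.}, 105:243--266, 1989.

\bibitem{kz} M.~K. Kwong and L.~Zhang.
Uniqueness of the positive solution of $\Delta u+f(u)=0$ in an annulus.
\emph{Differential Integral Equations}, 4:583--599, 1991.

\bibitem{marion} M.~Marion.
Qualitative properties of a nonlinear system for laminar flames without ignition temperature.
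\emph{Nonlinear Anal.}, 9:1269--1292, 1985.

\bibitem{yanagida} E.~Yanagida.
Uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$ in $\mathbb R^n$.
\emph{Arch. Rational Mech. Anal.}, 115:257--274, 1991.

\bibitem{zblm} Ya.~B. Zeldovich, G.~I. Barenblatt, V.~B. Librovich, and G.~M. Makhviladze.
\emph{The Mathematical Theory of Combustion and Explosions}.
Consultants Bureau, New York, 1985.

\end{thebibliography}

\end{document}
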